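\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Pol}{\mathrm{Pol}}
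\newcommand{\Ram}{\mathrm{Ram}_p}
\newcommand{\Unr}{\mathrm{Unr}_p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\title{The basic stratum and Euler--Poincar\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kret's formula for the traces of Frobenius--Hecke
correspondences on the cohomology of the basic stratum of some simple Shimura
varieties. An elementary count of lattices shows that the twisted orbital
integrals occurring on this stratum are the orbital integrals of a multiple of
an Euler--Poincar\'e function. This count replaces both the computation of
compact traces and the classification of the representations that can
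contribute.
\end{abstract}

\maketitle

\section*{Introduction}

At a prime of good reduction, the special fibre of a Shimura variety of PEL
type is stratified according to the isocrystals of the Abelian varieties that
it parametrizes. The smallest stratum is closed, and is called the
\emph{basic stratum}. For the varieties that Kottwitz attaches to division
algebras, and under a coprimality condition on the signatures, Kret \cite{Kr1}
expressed the cohomology of this stratum through automorphic representations.
His formula has two notable features: essentially only the trivial and the
Steinberg representation occur at $p$, and one polynomial factors out of the
whole sum. In this article we derive both features from a single identity of
orbital integrals.

We first recall the statement; the notation is explained in full in
\S\ref{ss:setup}. Let $D$ be a division algebra of degree $n\geq2$ over a CM
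field $F=\cK F^+$, where $\cK$ is imaginary quadratic and $F^+$ is totally
real. Let $G$ be the similitude group of an involution of the second kind on
$D$, and let $\mathrm{Sh}_K$ be an associated moduli space. Take a prime $p$ of
good reduction which splits in $\cK$, and a prime $\p\mid p$ of the reflex
field, with residue field $\F_q$. Let $B$ be the basic stratum modulo $\p$, and
$\cL$ the local system given by an irreducible algebraic representation $\xi$
of $G$. The basic isocrystal has one component for each place $\wp\mid p$ of
$F^+$. Each component is assumed to be \'etale or simple, and $\Ram$ is the set
of places where it is not \'etale. A representation of
$G(\Q_p)=\Q_p^\times\times\prod_\wp\GL_n(F_\wp^+)$ is of \emph{Steinberg type}
if it is an unramified twist of the Steinberg representation at each
$\wp\in\Ram$, unramified and generic at the other $\wp$, and unramified on
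$\Q_p^\times$. For a Hecke operator $f^{\infty p}$ away from $p$ put
$f^p=f^{\infty p}f_\infty$, where $f_\infty$ is the Clozel--Delorme function
of $\xi$.

\begin{introtheorem}[Kret; see Theorem \ref{thm:main}]
For every $\alpha\geq1$, the alternating trace of
$f^{\infty p}\times\Phi_\p^\alpha$ on the spaces
$\mathrm H^i(B_{\overline\F_q},\cL)$ is
\[
|\ker^1(\Q,G)|\,P(q^\alpha)\Bigg(
\sum_{\substack{\pi\subset\cA(G)\\ \dim\pi=1,\ \pi_p\ \mathrm{unr.}}}
\zeta_\pi^\alpha\Tr(f^p,\pi^p)
+\varepsilon
\sum_{\substack{\pi\subset\cA(G)\\ \pi_p\ \mathrm{St.\ type}}}
\zeta_\pi^\alpha\Tr(f^p,\pi^p)\Bigg).
\]
Here $\varepsilon=(-1)^{(n-1)\#\Ram}$, the $\zeta_\pi$ are Weil $q$-numbers
whose weight depends only on $\xi$, and $P(q^\alpha)$ is the compact trace of
the function of Kottwitz on the trivial representation. For $\alpha$ in a fixed
class modulo a suitable integer, $P(q^\alpha)$ is a polynomial in $q^\alpha$.
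\end{introtheorem}

The proof gives $P$ explicitly. Suppose for example that $p$ splits completely
in $F^+$ and that only one signature $s$ is non-zero. Then
$P(q^\alpha)=\sum_Aq^{\alpha\dim(A)}$, where $A$ runs over the subsets of
$\Z_{\geq0}$ that contain $0$ and are stable under addition of $s$ and of
$n-s$, and $\dim(A)$ counts the pairs $x<y$ with $x\in(A-s)\setminus A$ and
$y\in(A-n)\setminus(A-s)$. This gives $1$ for $s=1$, and
$1+q^\alpha+2q^{2\alpha}+q^{3\alpha}$ for $(n,s)=(7,3)$, in agreement with the
formula in the introduction of \cite{Kr1}.

We now compare the two proofs. Both restrict the point count of Kottwitz to the
basic stratum, an idea which Kret attributes to Clozel. Kret then applies the
base change fundamental lemma and obtains the compact trace of a spherical
function on the automorphic spectrum. He lists the possible components at $p$
by global base change and the classifications of M{\oe}glin--Waldspurger and
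Zelevinsky. He evaluates the compact traces on them by means of Clozel's
formula, van Dijk's formula, truncated constant terms and the character formula
of Tadi\'c. The sequel \cite{Kr2} uses the same tools to go beyond the coprime
case, and \cite{Kel} stabilizes the truncated point count for general Newton
strata.

We instead compute the twisted orbital integrals themselves. They count
lattices in a simple isocrystal. Because of the coprimality, Frobenius permutes
the factors of each graded piece of an Iwahori subgroup in a single cycle, and
this forces the count to be independent of the isocrystal
(Lemma \ref{lem:key}). Orbital integrals that are constant on the elliptic set
and zero elsewhere are those of an Euler--Poincar\'e function. We put that
function in the trace formula, and the formula follows from Casselman's
classical theorem on the cohomology of unitary representations.

None of the tools listed above for Kret's proof is needed for this argument,
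apart from the elementary case of the unit element in the fundamental lemma. It
yields the theorem with the explicit $P$ and without the word ``generic''
(Proposition \ref{prop:formula}). Two short lemmas then recover Kret's wording.
Since he defines $P$ by base change of functions, we quote the fundamental
lemma to compare the definitions. To insert the word ``generic'', which is
relevant only if there are \'etale places, we quote the transfer to $\GL_n$ as
he does.

Several ideas come from earlier work. In signature $s=1$ over function fields,
the link with Euler--Poincar\'e functions appears in Laumon's treatment of
Drinfeld modular varieties \cite[Ch.~4--5]{Lau}. The sorting of lattices by
subsets of $\Z$ is taken from de Jong and Oort \cite{dJO} and Viehmann
\cite{Vie}. Over $\overline\F_p$ it gives a decomposition into affine cells (see
also \cite[Prop.~1.6]{HV}), of which Proposition \ref{prop:count} is a numerical
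counterpart; a related count is in \cite[\S8]{He}. Successive approximation
along the filtration of a parahoric subgroup is a familiar device, used for
instance in \cite{GKM}. We use no result from these works.

Section 1 contains the count of lattices, Section 2 the comparison with the
Euler--Poincar\'e function, and Section 3 the global argument.

\tableofcontents

\section{Local computations}\label{sec:local}

In this section we evaluate the twisted orbital integrals at a place where the
basic isocrystal is simple.

\subsection{Notations}\label{ss:notations}
In Sections 1 and 2, $F$ is an unramified extension of $\Q_p$ of degree $d$,
and $\val$ is the valuation with $\val(p)=1$. Fix $n\geq2$ and $r\geq1$, and
put $t=\gcd(d,r)$. Let $\Q_{p^r}$ be the unramified extension of $\Q_p$ of
degree $r$, with Frobenius $\sigma$. Then
\[
R:=F\otimes_{\Q_p}\Q_{p^r}=\prod_{j\in\Z/t}R_j,\qquad \sigma(R_{j-1})=R_j,
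\]
where each $R_j$ is an unramified field whose residue field has $Q=p^{dr/t}$
elements. Put $V=R^n=\bigoplus_jV_j$. A \emph{lattice} is an $\cO_R$-lattice
$\Lambda=\bigoplus_j\Lambda_j$ in $V$.

Fix integers $0\leq s_j\leq n$ for $j\in\Z/t$. \emph{We assume that
$s=\sum_js_j$ is prime to $n$}, and we put $m=rs/t$. We say that $\Lambda'$ is a
\emph{neighbour} of $\Lambda$ if $\Lambda\subset\Lambda'\subset p^{-1}\Lambda$
and $\Lambda'_j/\Lambda_j$ has length $s_j$ for all $j$. Let $\phi$ be the
characteristic function of the set of $g\in\GL_n(R)$ such that $g\cO_R^n$ is a
neighbour of $\cO_R^n$.

For $\delta\in\GL_n(R)$, let $N\delta=(\delta\sigma)^r$ be its norm, and let
$\Delta$ be the $F$-algebra of $R$-linear endomorphisms of $V$ commuting with
$\delta\sigma$. We recall the standard properties of the norm
(\cite[Ch.~1]{AC}, \cite[\S5]{Ko82}). The element $N\delta$ is conjugate to some
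$\gamma\in\GL_n(F)$, and we then write $\delta\mapsto\gamma$. This defines an
injection from $\sigma$-conjugacy classes to conjugacy classes, and $\Delta$ is
an inner form of the commutant of $\gamma$. We put
\[
TO_\delta(\phi)=\int_{\Delta^\times\backslash\GL_n(R)}
\phi(g^{-1}\delta\sigma(g))\,dg .
\]
The groups $\GL_n(\cO_R)$, $\GL_n(\cO_F)$ and $\cO_F^\times$ have volume $1$,
and inner forms always carry compatible Haar measures.

The \emph{degree} of $\delta$ is $-\sum_j\val(\det\delta_j)$. It is invariant
under $\sigma$-conjugation, and $\phi$ is supported in degree $s$. If
$\delta\mapsto\gamma$, then $\delta$ has degree $s$ if and only if
$\val(\det\gamma)=-m$. The element $\delta$ is \emph{basic} if all eigenvalues
of $N\delta$ have the same valuation, that is, if its isocrystal has one slope.
The element $\gamma$ is \emph{elliptic} if $F[\gamma]$ is a field.

Extend the standard basis $b_{j,0},\dots,b_{j,n-1}$ of $V_j$ to a family
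$(b_{j,i})_{i\in\Z}$ by the rule $b_{j,i+n}=pb_{j,i}$. Let $L_{j,i}$ be the
$\cO_{R_j}$-span of the $b_{j,i'}$ with $i'\geq i$, and let $I$ be the Iwahori
subgroup stabilizing all $L_{j,i}$. Define $\rho\in\GL_n(R)$ by
$\rho\,b_{j,i}=b_{j,i-s_j}$. Both $\rho$ and $\sigma$ normalize $I$, and
\begin{equation}\label{eq:coset}
I\rho=\{\delta\in\GL_n(R):\
\delta\sigma(L_{j-1,i})=L_{j,i-s_j}\text{ for all }j,i\}.
\end{equation}

\subsection{Basic elements}

\begin{lemma}\label{lem:normal}
Let $\delta$ be basic of degree $s$. Then $\delta$ is $\sigma$-conjugate to an
element of $I\rho$, and $\Delta$ is a division algebra.
\end{lemma}

\begin{proof}
Put $\Theta=\delta\sigma$ and $\Psi=\Theta^t|_{V_0}$. The eigenvalues of the
linear map $(p^s\Psi^n)^{r/t}=p^m(N\delta)^n|_{V_0}$ are units, so $p^s\Psi^n$
generates a bounded group. Hence, for $i\in\Z$,
\[
M_i=\sum_{a,b\in\Z,\ an-bs\geq i}p^a\Psi^b(L_{0,0})
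\]
is a lattice in $V_0$. We have $M_{i+1}\subset M_i$, $pM_i=M_{i+n}$ and
$\Psi M_i=M_{i-s}$. The length of $M_i/M_{i+1}$ thus has the coprime periods
$n$ and $s$. It is therefore constant, and equal to $1$ since $M_i/pM_i$ has
length $n$.

Set $M_{0,i}=M_i$ and $M_{j,i-s_j}=\Theta M_{j-1,i}$. This is consistent for
$j\in\Z/t$ because $\Psi M_i=M_{i-s}$. Choose $g\in\GL_n(R)$ with
$gL_{j,i}=M_{j,i}$ for all $j,i$. Then $g^{-1}\delta\sigma(g)\in I\rho$ by
\eqref{eq:coset}.

Suppose that an element of $\Delta$ has kernel $W\neq0$. Then $\Theta W=W$, so
the set of $i$ with $W\cap M_i\neq W\cap M_{i+1}$ is non-empty and invariant
under translation by $n$ and by $s$. It is all of $\Z$. Hence $W\supset V_0$,
and $W=V$.
\end{proof}

\begin{lemma}\label{lem:norms}
An element $\gamma\in\GL_n(F)$ is the norm of a basic element of degree $s$ if
and only if it is elliptic and $\val(\det\gamma)=-m$.
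\end{lemma}

\begin{proof}
If $\delta\mapsto\gamma$ is basic of degree $s$, then
$F[\gamma]\cong F[N\delta]\subset\Delta$ is a field by Lemma \ref{lem:normal}.
Conversely, put $\gamma$ in a field $F'\subset M_n(F)$ of degree $n$ over $F$,
and let $f$ be the residue degree of $F'$ over $\Q_p$. The algebra
$F'\otimes\Q_{p^r}$ is a product of unramified extensions of $F'$ of degree
$r/\gcd(r,f)$. Its norms are therefore the $x\in F'^\times$ such that $r$
divides $\val(N_{F'/\Q_p}x)$. For $x=\gamma$ this valuation is
$-dm=-rs\cdot d/t$. So $\gamma=N\delta$ with
$\delta\in(F'\otimes\Q_{p^r})^\times\subset\GL_n(R)$. This $\delta$ has degree
$s$, and it is basic because the eigenvalues of $\gamma$ are conjugate over
$F$.
\end{proof}

\subsection{A count of lattices}
A \emph{type} is a family $A=(A_j)_{j\in\Z/t}$ of subsets of $\Z$, each of
which is bounded below, is stable under addition of $n$, and meets every class
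modulo $n$. Let $\Lambda_A$ be the lattice spanned by the $b_{j,i}$ with
$i\in A_j$; those with $i\in A_j\setminus(A_j+n)$ form a basis. The type of a
lattice $\Lambda$ is given by
$A_j=\{i:\Lambda\cap L_{j,i}\not\subset L_{j,i+1}\}$. By the Bruhat
decomposition, the lattices of type $A$ form the single orbit $I\Lambda_A$.

The next lemma is the main step of the article.

\begin{lemma}\label{lem:key}
Let $H$ be the stabilizer of $\Lambda_A$ in $I$. For all
$\delta,\delta'\in I\rho$ we have
\[
\vol\{g\in I:\ g^{-1}\delta\sigma(g)\in H\delta'\}=\vol(H).
\]
\end{lemma}

\begin{proof}
For $k\geq0$ let $I_k$ be the group of $g\in I$ with
$(g-1)L_{j,i}\subset L_{j,i+k}$ for all $j,i$, and put $H_k=H\cap I_k$. The
groups $I_k$ are normalized by $I$, $\rho$ and $\sigma$. With
$\bar L_{j,i}=L_{j,i}/L_{j,i+1}$, the quotient $I_k/I_{k+1}$ is the product,
over $(j,i)\in\Z/t\times\Z/n$, of the Abelian groups $\Aut(\bar L_{j,i})$ if
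$k=0$, and $\Hom(\bar L_{j,i},\bar L_{j,i+k})$ if $k>0$. We make two
observations about these factors.

(a) \emph{For $u\in I\rho$, the automorphism $\theta_u(x)=u\sigma(x)u^{-1}$
permutes the factors transitively.} Indeed, by \eqref{eq:coset} it maps the
factor $(j-1,i)$ onto the factor $(j,i-s_j)$. Its $t$-th power moves $(j,i)$ to
$(j,i-s)$, and $s$ generates $\Z/n$.

(b) \emph{The subgroup $H_k/H_{k+1}$ contains one of the factors.} Indeed, let
$a$ be the largest element of $A_0\setminus(A_0+n)$. Every integer $\geq a$ lies
in $A_0$, so $L_{0,a}\subset\Lambda_A$. Hence $H$ contains each element of $I$
which fixes all basis vectors of $\Lambda_A$ other than $b_{0,a}$. The elements
of this kind in $I_k$ map onto the factor $(0,a)$.

By (a), all factors have the same image in the cokernel of
$x\mapsto x\theta_u(x)^{-1}$. By (b), the homomorphism
\begin{equation}\label{eq:graded}
I_k/I_{k+1}\times H_k/H_{k+1}\longrightarrow I_k/I_{k+1},\qquad
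(x,y)\longmapsto x\,y\,\theta_u(x)^{-1},
\end{equation}
is therefore surjective. Each of its fibres has $[H_k:H_{k+1}]$ elements.

Let $S_k$ be the set of $(g,h)\in I/I_k\times H/H_k$ with
$g^{-1}\delta\sigma(g)\in I_kh\delta'$. The set $S_0$ has one element. Take
representatives $(g,h)$ of an element of $S_k$, put $u=h\delta'$, and write
$g^{-1}\delta\sigma(g)=zu$ with $z\in I_k$. The lifts of this element to
$I/I_{k+1}\times H/H_{k+1}$ are the pairs $(gx,yh)$, with $(x,y)$ as in
\eqref{eq:graded}. Since $(gx)^{-1}\delta\sigma(gx)=x^{-1}z\theta_u(x)u$, such a
lift lies in $S_{k+1}$ exactly when \eqref{eq:graded} sends $(x,y)$ to $z$. By
induction $\#S_k=[H:H_k]$.

For large $k$ we have $I_k\subset H$. Then $h$ is determined by $g$, and the set
in the statement consists of $\#S_k=[H:I_k]$ cosets of $I_k$.
\end{proof}

\begin{definition}\label{def:pol}
For a type $A$ put $A'_j=A_{j-1}-s_j$, so that
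$\rho\sigma(\Lambda_A)=\Lambda_{A'}$. We call $A$ \emph{admissible} if
$A_j\subset A'_j\subset A_j-n$ and $\#(A'_j\setminus A_j)=s_j$ for all $j$. In
that case we put
\[
\dim(A)=\sum_j\#\{(x,y):\ x\in A'_j\setminus A_j,\
y\in(A_j-n)\setminus A'_j,\ x<y\}.
\]
We define $\Pol(X)=\sum_AX^{\dim(A)}$, the sum being over the admissible types
with $\min A_0=0$.
\end{definition}

This sum is finite. Indeed $A_0$ is stable under addition of $n$ and of $s$, so
it contains the cofinite subset $n\Z_{\geq0}+s\Z_{\geq0}$ of $\Z_{\geq0}$; and
the inclusions $A'_j+n\subset A_j\subset A'_j$ leave finitely many choices for
$A_j$ once $A_{j-1}$ is known. The polynomial $\Pol$ depends only on $n$ and
$(s_j)$.

\begin{proposition}\label{prop:count}
If $\delta$ is basic of degree $s$, then
$\vol(F^\times\backslash\Delta^\times)\,TO_\delta(\phi)=n\,\Pol(Q)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal} we may take $\delta\in I\rho$. Let $\mathcal X$ be the
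set of lattices $\Lambda$ such that $\delta\sigma(\Lambda)$ is a neighbour of
$\Lambda$. As $F^\times=p^\Z\times\cO_F^\times$, the left hand side equals
\[
\int_{p^\Z\backslash\GL_n(R)}\phi(g^{-1}\delta\sigma(g))\,dg
=\#(p^\Z\backslash\mathcal X).
\]
Fix a type $A$, and let $H$ be as in Lemma \ref{lem:key}. Let $Y$ be the set of
$u\in I\rho$ such that $u\sigma(\Lambda_A)$ is a neighbour of $\Lambda_A$. It is
a finite union of cosets $H\delta'$, so the lemma gives
\[
\#(\mathcal X\cap I\Lambda_A)
=\frac{\vol\{g\in I:\ g^{-1}\delta\sigma(g)\in Y\}}{\vol(H)}
=\frac{\vol(Y)}{\vol(H)} .
\]
In particular this number does not depend on $\delta$.

The map $u\mapsto u\sigma(\Lambda_A)$ sends $I\rho$ onto $I\Lambda_{A'}$, and
its fibres $u\sigma(H)$ have volume $\vol(H)$. So $\vol(Y)/\vol(H)$ is the
number of neighbours of $\Lambda_A$ of type $A'$. A neighbour is given by a
subspace of dimension $s_j$ in each $p^{-1}\Lambda_{A,j}/\Lambda_{A,j}$, a space
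with the ordered basis $b_{j,i}$, $i\in(A_j-n)\setminus A_j$. Its type is
obtained by adding to $A_j$ the pivots of the reduced row echelon form of that
subspace. Counting echelon forms, we find $Q^{\dim(A)}$ neighbours of type $A'$
if $A$ is admissible, and none otherwise.

Translating all $A_j$ by the same integer preserves admissibility and
$\dim(A)$, and multiplication by $p$ translates types by $n$. Summing over the
types with $0\leq\min A_0<n$ gives $n\,\Pol(Q)$.
\end{proof}

\section{Euler--Poincar\'e functions and unitary representations}

In this section we find a function on $\GL_n(F)$ whose orbital integrals are
the numbers just computed. The Euler--Poincar\'e function of
$\bar G=\PGL_n(F)$ is
\[
f_{\EP}=\sum_x(-1)^{\dim x}\vol(\bar G_x)^{-1}\,\mathrm{sgn}_x .
\]
Here $x$ runs over representatives of the orbits of facets in the building,
$\bar G_x$ is the stabilizer of $x$, and $\mathrm{sgn}_x$ is its orientation
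character, extended by zero. We use the two classical properties of this
function.

\begin{theorem}[Kottwitz, Casselman]\label{thm:EP}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\gamma\in\GL_n(F)$ be semisimple. If $\gamma$ is not elliptic,
then $O_\gamma(f_{\EP})=0$. If $\gamma$ is elliptic with centralizer
$\GL_k(F[\gamma])$, and $\Delta$ is a central division algebra of degree $k$
over $F[\gamma]$, then
$O_\gamma(f_{\EP})=(-1)^{k-1}\vol(F^\times\backslash\Delta^\times)^{-1}$.
\item[(ii)] Let $\pi$ be an irreducible unitary representation of $\bar G$. Then
$\Tr(f_{\EP},\pi)$ is $1$ if $\pi=\one$, is $(-1)^{n-1}$ if $\pi=\St$, and is
$0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is \cite[Theorem 2]{Ko88}, combined with the comparison of
Euler--Poincar\'e measures on inner forms \cite[Theorem 1]{Ko88}. Part (ii) is
Casselman's theorem \cite{Cas}, in the form \cite[Theorem $2'$]{Ko88}.
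\end{proof}

\begin{remark}
Neither part requires a classification of representations. Part (i) comes from
the contractibility of fixed point sets in the building. In (ii) the trace is
the Euler characteristic of $\Ext^*(\pi^\vee,\one)$. For $\pi$ of infinite
dimension, the decay of matrix coefficients kills
$\Ext^*(\pi^\vee,C^\infty(P\backslash\bar G))$ for proper parabolic subgroups
$P$. The standard resolution of $\St$ then leaves only $\Hom(\pi^\vee,\St)$, in
degree $n-1$.
\end{remark}

\begin{definition}\label{def:psi}
Let $\psi$ be the function on $\GL_n(F)$ which equals $n\,f_{\EP}(g)$ if
$\val(\det g)=-m$, and $0$ otherwise. It is locally constant and compactly
supported.
\end{definition}

Write $e(\delta)$ for the Kottwitz sign of $\Delta^\times$. If $\Delta$ is a
division algebra of degree $k$ over its center, then $e(\delta)=(-1)^{k-1}$.

\begin{proposition}\label{prop:match}
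For every semisimple $\gamma\in\GL_n(F)$ we have
\[
\sum_{\delta\mapsto\gamma,\ \delta\ \mathrm{basic}}e(\delta)\,TO_\delta(\phi)
=\Pol(Q)\,O_\gamma(\psi),
\]
where the sum is over $\sigma$-conjugacy classes and has at most one term.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:norms} and Theorem \ref{thm:EP}(i), both sides vanish unless
$\gamma$ is elliptic and $\val(\det\gamma)=-m$. In that case the sum has one
term and $\Delta$ is a division algebra. By Proposition \ref{prop:count} and
Theorem \ref{thm:EP}(i), both sides are then
$e(\delta)\,n\,\Pol(Q)\vol(F^\times\backslash\Delta^\times)^{-1}$.
\end{proof}

We view characters of $F^\times$ as characters of $\GL_n(F)$ through the
determinant.

\begin{lemma}\label{lem:traces}
Let $\pi$ be an irreducible unitary representation of $\GL_n(F)$. Then
\[
\Tr(\psi,\pi)=
\begin{cases}
\chi(p)^{-m}&\text{if $\pi=\chi$ is an unramified character},\\
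(-1)^{n-1}\chi(p)^{-m}&\text{if $\pi=\St\otimes\chi$ with $\chi$ unramified},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
As $\psi$ is invariant under $\cO_F^\times$, the trace vanishes if the central
character is ramified. Twisting $\pi$ by an unramified $\chi$ multiplies the
trace by $\chi(p)^{-m}$. We may thus assume that the central character is
trivial. Let $\eta$ run over the unramified characters with $\eta^n=1$. The
integral of $\psi$ along the center is $\sum_\eta\eta(p)^m\,\eta\cdot f_{\EP}$,
so $\Tr(\psi,\pi)=\sum_\eta\eta(p)^m\Tr(f_{\EP},\pi\otimes\eta)$. The twists
$\St\otimes\eta$ are pairwise distinct, as their Jacquet modules are. Now apply
Theorem \ref{thm:EP}(ii).
\end{proof}

\section{The basic stratum}

In this section we insert the function $\psi$ into the formula of Kottwitz and
prove the theorem.

\subsection{Notations and assumptions}\label{ss:setup}
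The setting is that of \cite[\S3]{Kr1} and \cite{Ko92b}. From now on
$F=\cK F^+$ is the CM field of the introduction. Let $D$ be a central division
algebra over $F$ of degree $n\geq2$, with an involution $*$ of the second kind.
Let $G$ be the $\Q$-group of the $x\in D$ with $\nu(x):=xx^*\in\Gm$. Fix a
$*$-homomorphism $h\colon\C\to D_\R$ for which $x\mapsto h(i)^{-1}x^*h(i)$ is
positive. Let $\mu$ be its cocharacter, $E$ the reflex field, and
$\mathrm{Sh}_K$ the moduli space of \cite[\S5]{Ko92a} for the datum $(G,h^{-1})$.

The prime $p$ splits in $\cK$ and satisfies the conditions of
\cite[\S5]{Ko92a}, and $K=K_pK^p$ with $K_p$ hyperspecial and $K^p$ sufficiently
small. Fix an embedding $\overline\Q\to\overline\Q_p$. It gives a prime $\p$ of
$E$, with residue field of cardinality $q=p^{r_1}$ and geometric Frobenius
$\Phi_\p$. It also gives a decomposition
\[
G_{\Q_p}=\Gm\times\prod_{\wp\mid p}\Res_{F^+_\wp/\Q_p}\GL_n ,
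\]
in which the first projection is $\nu$, and $F^+_\wp$ is unramified, say of
degree $d_\wp$. The cocharacter $\mu$ is the identity on $\Gm$. At an embedding
$v\colon F^+_\wp\to\overline\Q_p$ it has the weight $1$ with some multiplicity
$s_v$, and the weight $0$ with multiplicity $n-s_v$. Let $s_\wp$ be the sum of
the $s_v$ over the embeddings of $F^+_\wp$. Let $\Ram$ be the set of $\wp$ with
$s_\wp>0$, and $\Unr$ the set of $\wp$ with $s_\wp=0$. \emph{We assume that
$s_\wp$ is prime to $n$ for all $\wp\in\Ram$.} As in \cite{Kr1} we take $\Ram$ to
be non-empty, which is automatic when $h$ is not central.

The variety $\mathrm{Sh}_{K,\F_q}$ is proper and the basic stratum $B$ is closed
in it. Let $\xi$ be an irreducible algebraic representation of $G$, on which the
scalars $z\in\Gm$ act by $z^w$. Let $\cL$ be its $\ell$-adic local system, where
$\ell\neq p$, and identify $\overline\Q_\ell$ with $\C$. For a $K^p$-spherical
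Hecke operator $f^{\infty p}$ on $G(\A_f^p)$ put
\[
T_B(f^{\infty p},\alpha)=\sum_i(-1)^i
\Tr\big(f^{\infty p}\times\Phi_\p^\alpha,\mathrm H^i(B_{\overline\F_q},\cL)\big).
\]

Let $f_\infty$ be the signed average of Clozel--Delorme pseudo-coefficients
defined in \cite[\S3]{Ko92b}, and put $f^p=f^{\infty p}f_\infty$. The trace of
$f_\infty$ on $\pi_\infty$ is a fixed positive multiple of the Euler
characteristic of $\mathrm H^*(\mathfrak g,K_\infty;\pi_\infty\otimes\xi)$, where
$K_\infty$ is the centralizer of $h$ \cite[Lemma 3.2]{Ko92b}. So only
$\xi$-cohomological representations contribute below. Let $\cA(G)$ be the space
of automorphic forms on which the scalars $z\in\R_{>0}$ act by $z^{-w}$. It is a
direct sum of irreducible representations, and sums over $\pi\subset\cA(G)$ run
over the summands. Each $\pi$ is unitary up to a power of $|\nu|$, so its
components $\pi_\wp$ are unitary.

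\subsection{The test function at $p$}
Let $\alpha\geq1$ and $r=\alpha r_1$. Let $\phi_\alpha$ be the characteristic
function of $G(\Z_{p^r})\mu(p^{-1})G(\Z_{p^r})$ in $G(\Q_{p^r})$.

Take $\wp\in\Ram$ and apply \S\ref{ss:notations} to $F^+_\wp$ and $r$. The fields
$R_j$ correspond to the $t=\gcd(d_\wp,r)$ orbits of $\sigma^r$ on the embeddings
$v$ of $F^+_\wp$. By the definition of $E$, the function $s_v$ has a constant
value $s_j$ on each orbit. Thus $s=\sum_js_j=s_\wp/(d_\wp/t)$ divides $s_\wp$,
and is prime to $n$. The factor of $\phi_\alpha$ at $\wp$ is the function $\phi$,
and we have
\[
Q=q^{\alpha d_\wp/t},\qquad m=\alpha m_\wp,\qquad
\text{where } m_\wp:=r_1s_\wp/d_\wp\in\Z .
\]
Write $P_\wp(q^\alpha)$ for the number $\Pol(Q)$, and $\psi_{\wp,\alpha}$ for the
function $\psi$.

\begin{definition}\label{def:P}
We put $P(q^\alpha)=\prod_{\wp\in\Ram}P_\wp(q^\alpha)$ and
\[
\psi_\alpha=\one_{q^{-\alpha}\Z_p^\times}\otimes
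\bigotimes_{\wp\in\Ram}\psi_{\wp,\alpha}\otimes
\bigotimes_{\wp\in\Unr}\one_{\GL_n(\cO_{F^+_\wp})} .
\]
\end{definition}

The data $t$ and $(s_j)$ depend only on $\alpha$ modulo $d_\wp$. Hence, for
$\alpha$ in a fixed class modulo $\operatorname{lcm}_\wp(d_\wp)$, the number
$P(q^\alpha)$ is a polynomial in $q^\alpha$ with non-negative integer
coefficients.

For every semisimple $\gamma\in G(\Q_p)$ we have
\begin{equation}\label{eq:match}
\sum_{\delta\mapsto\gamma,\ \delta\ \mathrm{basic}}
e(\delta)\,TO_\delta(\phi_\alpha)=P(q^\alpha)\,O_\gamma(\psi_\alpha).
\end{equation}
This is checked factor by factor. At $\wp\in\Ram$ it is Proposition
\ref{prop:match}. On $\Gm$ it holds because the norm maps
$p^{-1}\Z_{p^r}^\times$ onto $q^{-\alpha}\Z_p^\times$. At $\wp\in\Unr$ both
functions are the units of the spherical Hecke algebras, and every $\delta$ in
the support is basic. There the identity says that the units have matching
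orbital integrals, which is the theorem of \cite{Ko86}.

\subsection{An automorphic description}

\begin{proposition}\label{prop:trace}
For all $\alpha\geq1$ we have
\[
T_B(f^{\infty p},\alpha)
=|\ker^1(\Q,G)|\,P(q^\alpha)\,\Tr(\psi_\alpha f^p,\cA(G)).
\]
\end{proposition}

\begin{proof}
We may assume that $f^{\infty p}$ is given by one double coset. Its Hecke
correspondence is finite \'etale and preserves isocrystals, so it restricts to a
finite \'etale correspondence on the proper variety $B$. For such a
correspondence, composed with any positive power of Frobenius, the fixed points
are finite in number, and the alternating trace is the sum of the traces on the
stalks at these points \cite[Theorem 2.3.2]{Var}. (Part (c) of that theorem asks
that $q^\alpha$ exceed a ramification degree, which is $1$ here.)

We now recall three results of Kottwitz. A \emph{triple}
$(\gamma_0;\gamma,\delta)$ consists of a semisimple stable class $\gamma_0$ in
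$G(\Q)$ which is elliptic over $\R$, a conjugacy class $\gamma$ in $G(\A_f^p)$
stably conjugate to $\gamma_0$, and a $\sigma$-conjugacy class
$\delta\mapsto\gamma_0$ in $G(\Q_{p^r})$; we keep only those with
$TO_\delta(\phi_\alpha)\neq0$. No further condition is needed, since the
obstruction groups $\mathfrak K(G_{\gamma_0}/\Q)$ are trivial
\cite[Lemma 2]{Ko92b}. Let $\tau(G)$ be the Tamagawa number, and let
$SO_{\gamma_0}=\sum_\gamma e(\gamma)O_\gamma$ denote stable orbital integrals.
\begin{enumerate}
\item[(K1)] Each fixed point on $\mathrm{Sh}_{K,\overline\F_q}$ determines a
triple, and its isocrystal is that of $\delta$. The fixed points with a given
triple contribute
\[
|\ker^1(\Q,G)|\,c(\gamma_0;\gamma,\delta)\,O_\gamma(f^{\infty p})\,
TO_\delta(\phi_\alpha)\Tr\xi(\gamma_0)
\]
to the sum of the traces on the stalks, where $c(\gamma_0;\gamma,\delta)$ is a
volume factor \cite[\S\S14--19]{Ko92a}.
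\item[(K2)] We have $c(\gamma_0;\gamma,\delta)\Tr\xi(\gamma_0)
=\tau(G)\,e(\gamma)\,e(\delta)\,SO_{\gamma_0}(f_\infty)$, and
$SO_{\gamma_0}(f_\infty)$ vanishes for $\gamma_0$ not elliptic over $\R$
(\cite[\S4]{Ko90}, \cite[Lemma 3.1 and \S5]{Ko92b}).
\item[(K3)] For a test function $f$ on $G(\A)$ we have
$\Tr(f,\cA(G))=\tau(G)\sum_{\gamma_0}SO_{\gamma_0}(f)$, where $\gamma_0$ runs
over the stable classes in $G(\Q)$ \cite[Lemma 4.1]{Ko92b}.
\end{enumerate}
A fixed point lies on $B$ exactly when $\delta$ is basic. So (K1) and (K2) give
\[
T_B(f^{\infty p},\alpha)=|\ker^1(\Q,G)|\,\tau(G)\sum_{\gamma_0}
SO_{\gamma_0}(f^{\infty p}f_\infty)
\sum_{\delta\mapsto\gamma_0,\ \delta\ \mathrm{basic}}
e(\delta)\,TO_\delta(\phi_\alpha).
\]
In $G(\Q_p)$ stable conjugacy is conjugacy, so by \eqref{eq:match} the inner sum
is $P(q^\alpha)\,SO_{\gamma_0}(\psi_\alpha)$. We conclude by (K3).
\end{proof}

\begin{definition}\label{def:zeta}
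Let $\Pi_1$ be the set of one-dimensional $\pi\subset\cA(G)$ with $\pi_p$
unramified. Let $\Pi_{\St}$ be the set of $\pi\subset\cA(G)$ such that $\pi_\wp$
is an unramified twist of $\St$ for $\wp\in\Ram$, and all other factors of
$\pi_p$ are unramified. For $\pi$ in either set, let $\chi_0$ be the factor of
$\pi_p$ on $\Q_p^\times$, and write $\pi_\wp=\chi_\wp$ or
$\pi_\wp=\St\otimes\chi_\wp$ for $\wp\in\Ram$. We put
\[
\zeta_\pi=\chi_0(q)^{-1}\prod_{\wp\in\Ram}\chi_\wp(p)^{-m_\wp},
\qquad \varepsilon=(-1)^{(n-1)\#\Ram}.
\]
\end{definition}

\begin{proposition}\label{prop:formula}
For all $\alpha\geq1$, the trace $T_B(f^{\infty p},\alpha)$ equals
\begin{equation}\label{eq:main}
|\ker^1(\Q,G)|\,P(q^\alpha)\bigg(
\sum_{\pi\in\Pi_1}\zeta_\pi^\alpha\Tr(f^p,\pi^p)
+\varepsilon\sum_{\pi\in\Pi_{\St}}\zeta_\pi^\alpha\Tr(f^p,\pi^p)\bigg).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:traces}, $\Tr(\psi_\alpha,\pi_p)$ is $\zeta_\pi^\alpha$ for
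$\pi\in\Pi_1$ and $\varepsilon\zeta_\pi^\alpha$ for $\pi\in\Pi_{\St}$. In view of
Proposition \ref{prop:trace}, it remains to see that no other $\pi$ contributes.

Suppose that $\Tr(\psi_\alpha,\pi_p)\neq0$ and $\pi\notin\Pi_{\St}$. The factors
of $\pi_p$ outside $\Ram$ are unramified. By Lemma \ref{lem:traces}, each
$\pi_\wp$ with $\wp\in\Ram$ is an unramified twist of $\one$ or $\St$, and so at
least one of them is a character. For this $\wp$, the normal subgroup
$S=\mathrm{SL}_n(F^+_\wp)$ of $G(\A)$ acts trivially on $\pi$. The forms in $\pi$
are then left invariant under $G^{\mathrm{der}}(\Q)S$, which is dense in
$G^{\mathrm{der}}(\A)$ by strong approximation. Hence they factor through the
Abelian group $G(\A)/G^{\mathrm{der}}(\A)$. Thus $\pi$ is one-dimensional, and
$\pi\in\Pi_1$.
\end{proof}

\subsection{The terms of the formula}
We finish by checking that $P$, $\zeta_\pi$ and $\Pi_{\St}$ are as described in
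the introduction. The function of Kottwitz $f_\alpha$ is the image of
$\phi_\alpha$ under the base change map to the spherical Hecke algebra of
$G(\Q_p)$. Let $\chi_c$ be the characteristic function of the compact elements
of $G(\Q_p)$, those whose eigenvalues have a single valuation in each factor.

\begin{lemma}\label{lem:P}
We have $P(q^\alpha)=\Tr(\chi_cf_\alpha,\one)$.
\end{lemma}

\begin{proof}
The base change fundamental lemma (\cite[Ch.~1]{AC}, \cite{Clo}) says that
$O_\gamma(f_\alpha)=\sum_{\delta\mapsto\gamma}TO_\delta(\phi_\alpha)$ for regular
semisimple $\gamma$. Here $e(\delta)=1$, and $\delta$ is basic exactly when
$\gamma$ is compact. By \eqref{eq:match}, the functions $\chi_cf_\alpha$ and
$P(q^\alpha)\psi_\alpha$ have the same regular semisimple orbital integrals. By
the Weyl integration formula they have the same traces, and
$\Tr(\psi_\alpha,\one)=1$.
\end{proof}

\begin{lemma}\label{lem:weil}
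If $\pi\in\Pi_1\cup\Pi_{\St}$ is $\xi$-cohomological, then $\zeta_\pi$ is a Weil
$q$-number of weight $-w$.
\end{lemma}

\begin{proof}
Let $Z\subset\Res_{F/\Q}\Gm$ be the center of $G$, and let $\omega_\pi$ and
$\omega_\xi$ be the central characters. They are inverse to each other on
$Z(\R)$. The element $z=(q^{-n},(p^{-m_\wp})_\wp)$ of $Z(\Q_p)$, where $m_\wp=0$
for $\wp\in\Unr$, satisfies $\omega_\pi(z)=\zeta_\pi^n$. Let $U\subset Z(\A_f)$
be a compact open subgroup on which $\omega_\pi$ is trivial. The group
$Z(\A_f)/Z(\Q)U$ is finite, so $z^k\in xU$ for some $k\geq1$ and $x\in Z(\Q)$.
Then $\zeta_\pi^{nk}=\omega_\xi(x)$. The number $x\in F$ is a unit outside $p$,
and $x\bar x=q^{-nk}$, since both sides are positive rational numbers with the
same valuations. Finally $\omega_\xi(x)$ is a Laurent monomial of total degree
$w$ in the conjugates of $x$. So $\zeta_\pi$ is algebraic, is a unit outside
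$p$, and all its conjugates have absolute value $q^{-w/2}$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $\pi\in\Pi_{\St}$ is $\xi$-cohomological, then $\pi_\wp$ is generic for all
$\wp\in\Unr$.
\end{lemma}

\begin{proof}
We follow Kret. Base change attaches to a cohomological $\pi$ an automorphic
representation of $(D\otimes\A)^\times$ whose component at the chosen place of
$F$ above $\wp$ is $\pi_\wp$, for every $\wp\mid p$ (\cite[Theorem A.5.2]{CL};
see \cite[Theorem VI.2.1]{HT} and \cite[Theorem 5.2.2]{CH}). The
Jacquet--Langlands correspondence \cite{Bad} gives a discrete automorphic
representation of $\GL_n(\A_F)$ with the same components wherever $D$ is split,
in particular above $p$. One of these components is a twist of $\St$. A discrete
representation with an essentially square integrable component is cuspidal
\cite{MW}, and all components of a cuspidal representation are generic
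\cite{Sha}.
\end{proof}

\begin{theorem}\label{thm:main}
Under the assumptions of \S\ref{ss:setup}, and for all $\alpha\geq1$, the trace
$T_B(f^{\infty p},\alpha)$ is given by \eqref{eq:main} with the second sum taken
over the $\pi\subset\cA(G)$ for which $\pi_p$ is of Steinberg type. The numbers
$\zeta_\pi$ in the non-zero terms are Weil $q$-numbers of weight $-w$. The factor
$P(q^\alpha)$ equals $\Tr(\chi_cf_\alpha,\one)$, and it is a polynomial in
$q^\alpha$ on each class of $\alpha$ modulo $\operatorname{lcm}_\wp(d_\wp)$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:formula} with Lemmas \ref{lem:P}, \ref{lem:weil}
and \ref{lem:generic}, and with the observation following Definition
\ref{def:P}.
\end{proof}

\begin{remark}
Three normalizations should be kept in mind when comparing with the 2011
preprint of \cite{Kr1}. First, the moduli space consists of $|\ker^1(\Q,G)|$
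copies of the canonical model. That factor appears there in the point counts,
but is not displayed in the theorem. Second, we normalize $f_\infty$ as Kottwitz
does, which is what both proofs require. Third, in both articles
$\zeta_\pi^\alpha$ is the scalar by which the unramified twist multiplies the
compact trace of $f_\alpha$. We have computed this scalar with the convention
$\mu(p^{-1})$ and with the local degrees $d_\wp$, so its exponents and its weight
differ from the printed ones. As a check, $\xi=\nu$ has $w=2$ and gives
$\cL=\overline\Q_\ell(1)$, which has weight $-2$.
\end{remark}

\end{document}
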